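\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bg}{\mathrm{big}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\blank}{\varnothing}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tY}{\mathsf{Y}}

\title{The cyclic open--closed map and coloured Hochschild chains}
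\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ganatra and Sheridan proved that the cyclic open--closed map of the big relative Fukaya category is a morphism of polarized variations of semi-infinite Hodge structures. We give a simpler proof in the same generality. We replace the Hochschild complex by an equivalent one, whose entries are coloured so that no chain has a rotational symmetry. On this complex the ordinary open--closed map is strictly cyclic, and needs no corrections of higher order in $u$. Compatibility with pairings and connections then comes from the two arcs of domains which prove the Cardy relation and the module property.
\end{abstract}

\section{Introduction}

The big quantum cohomology of a symplectic manifold carries a polarized variation of semi-infinite Hodge structures (VSHS), given by the Dubrovin--Givental connection and the Poincar\'e pairing. The negative cyclic homology of its Fukaya category carries analogous data, namely the Getzler--Gauss--Manin connection and the higher residue pairing. For the relative Fukaya category, Ganatra and Sheridan \cite{GS} constructed a cyclic open--closed map which intertwines the two. This is the symplectic step in the passage from homological to enumerative mirror symmetry \cite{GPS}. Our purpose is to simplify the proof.

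The basic difficulty is that cyclic relabelling of the inputs has fixed points on the moduli space of discs, so one cannot expect perturbation data to be both invariant and regular. In \cite{Ga2,GS} the lack of invariance is corrected order by order in the equivariant parameter $u$. The coefficient of $u^k$ in \cite{GS} comes from domains with an extra parameter in a ball in $\C^k$. Every homotopy needs a similar tower of families, doubly indexed in the case of the pairing, and further families are needed to make the towers fit together.

We instead remove the fixed points algebraically. We colour the entries of a Hochschild chain so that rotation acts freely on colourings, and check that this does not change the homotopy type of the cyclic complex. Perturbation data may depend on the colours, so they can now be chosen invariantly. After that, the cyclic open--closed map and the homotopy for the pairing are independent of $u$, and the homotopy for the connection is linear in $u$.

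We use the analytic foundations and non-equivariant results of \cite{PS,Sh3}, as does \cite{GS}. We do not use any result proved in \cite{GS}.

\subsection{Big relative Fukaya category}\label{sec:setting}

Fix geometric data as in \cite[Section 1]{Sh3}. These include a closed symplectic manifold $(X^{2n},\omega)$, a Liouville subdomain $W$, a system of divisors $V=\bigcup_q V_q\subset X\setminus W$, a grading datum $\G$, and a Morse--Smale pair on $X$. The relative symplectic class $\kappa\in H^2(X,W;\R)$ is assumed to be interior to the cone spanned by the $PD(V_q)$, and $c_1(TX)$ is assumed to lift to this cone. Write $\kappa=\sum_q\kappa_q PD(V_q)$. As in \cite{GS}, Novikov monomials are assumed to have degree zero, which is automatic if $\G=\Z/2$.

Let $\Lambda^\sm$ be the Novikov field over $\C$ in a variable $T$, with exponents in a subgroup of $\R$ containing the values of $\kappa$, and let $\Lambda^\sm_{\ge0}$ be its valuation ring. Choose Morse cocycles $\gamma^i$ representing a homogeneous basis of $H^*(X;\mathbb{Q})$, and variables $t_i$ of degree $2-|\gamma^i|$. With completions taken in the graded sense, put
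\[
R=\Lambda^\sm_{\ge0}[[t_i]],\qquad \Lambda=\Lambda^\sm[[t_i]].
\]
Let $\fm\subset R$ be generated by the $t_i$ and the Novikov monomials $T^{\kappa(A)}$ of non-zero effective classes $A$.

We write $\F$ for the big relative Fukaya category over $R$. It is a curved $A_\infty$ category whose objects are closed exact Lagrangian branes in $W$. Its morphism spaces are obtained by extending scalars from the exact Fukaya category $\F_0$, and its structure maps $\mu$ agree with those of $\F_0$ modulo $\fm$. The category $\F_0$ is uncurved and cohomologically unital, and its morphism spaces are free of finite rank over $\Z$. A curve of class $A$ with $\ell$ bulk points is counted with weight $T^{\kappa(A)}/\ell!$, and with $\sum_i t_i\gamma^i$ inserted at each bulk point.

A \emph{small bounding cochain} on $L$ is an endomorphism $\fb$ of degree one, with coefficients in $\fm\cap\Lambda^\sm_{\ge0}$, which solves the Maurer--Cartan equation at $t=0$. The pairs $(L,\fb)$ form an $R$-linear category $\F^\tw$, whose structure maps $\mu_\fb$ are obtained by inserting the $\fb$'s into $\mu$ in all ways. Extending scalars to $\Lambda$ gives a category $\F^\bg$, filtered by the powers of the ideal $(t_i)$. Setting $t=0$ gives an uncurved $\Lambda^\sm$-linear category $\F^\sm$. In \cite{GS} these two are written $\F^{\bg}(X,D;\Lambda^{\bg})^{\mathrm{sbc}}$ and $\F^{\sm}(X,D;\Lambda^{\sm})^{\mathrm{bc}}$.

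\subsection{Main results}

Hochschild and cyclic complexes are always completed for the filtration of the coefficient ring. We write $\OC$ for the open--closed map of \cite{Sh3}. The four theorems below are those of \cite[Sections 1.4 and 1.5]{GS}.

\begin{thm}\label{thm:exist}
The open--closed map extends to a $\Lambda[[u]]$-linear map
\[
\OC^-:HC^-_*(\F^\bg)[-n]\to QH^*(X;\Lambda)[[u]].
\]
Setting $t=0$ on the chain level gives the corresponding map for $\F^\sm$.
\end{thm}

The proof is in Section \ref{sec:oc}. For exact and monotone manifolds such a map was constructed in \cite{Ga2}.

\begin{thm}\label{thm:pair}
For both $\F^\bg$ and $\F^\sm$ we have
\[
\langle\OC^-(\alpha),\OC^-(\beta)\rangle=(-1)^{n(n+1)/2}\langle\alpha,\beta\rangle_{res},
\]
where the Poincar\'e pairing is extended $u$-sesquilinearly. The same formula holds for $\OC$ and the Mukai pairing on Hochschild homology.
\end{thm}

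The proof is in Section \ref{sec:pair}. For the statement about Hochschild homology in other settings, see \cite[Appendix B]{Ga1} and \cite{AFOOO}.

Let $\Omega$ be the free module on $d\log T$ and the $dt_i$, over $R$ or $\Lambda$ as appropriate, and let $D$ be the exterior derivative with values in $\Omega$. The Dubrovin--Givental connection is
\[
u\nabla^{DG}=uD-\varpi\,\star,\qquad \varpi=d\log T\otimes[\omega]+\sum_i dt_i\otimes\gamma^i .
\]

\begin{thm}\label{thm:conn}
We have $(\id\otimes\OC^-)\circ u\nabla^{GGM}=u\nabla^{DG}\circ\OC^-$.
\end{thm}

The proof is in Section \ref{sec:conn}. Versions in other settings appear in \cite{Hu,PoS}.

\begin{thm}\label{thm:iso}
Let $X$ be connected and $\G=\Z$. If $\F^\sm$ has a non-zero homologically smooth full subcategory $\cA$, then $\OC^-$ is an isomorphism of polarized VSHS over $\Lambda$.
\end{thm}

The proof is in Section \ref{sec:iso}, and follows \cite{Ga1,Sa}. The requirement that $\cA$ be non-zero is implicit in \cite{GS}.

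\subsection{Relation to earlier work}

Hugtenburg \cite{Hu} observed that no higher terms in $u$ are needed when the Floer theory is cyclic and strictly unital. He proved compatibility with connections in that situation, by an argument which he attributes to Ganatra, Perutz and Sheridan. His result concerns a single Lagrangian, and assumes that the moduli spaces of discs are smooth with submersive evaluation maps. Section \ref{sec:conn} follows the same strategy. Cyclic symmetry can also be obtained by virtual techniques in characteristic zero, as in \cite{AFOOO}.

The two arcs of domains that we use are standard, and both occur in \cite{GS}. The interpolation called $\tG$ below is a variant of the family $H^4_\nabla$ of \cite{GS}, from which we also take the treatment of a distinguished stabilizing point. Representing the adjoined unit by a forgotten marked point comes from \cite{Ga2}. Introducing formal copies in order to make independent choices is a familiar device \cite[Section 10a]{Se}, and the complex of injective words goes back to \cite{Fa}.

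Our contribution is the coloured complex, which makes strict cyclic symmetry available with classical transversality, and the resulting proofs. We do not compare our chain-level map with the one in \cite{GS}.

\section{Algebraic preliminaries}

We follow the conventions of \cite{Sh2}. Koszul signs are taken with respect to the shifted degrees $|a|-1$, and are not written. Thus each $\mu^k$ is odd.

\subsection{Cyclic homology, pairings and connections}

Let $\cC$ be a curved filtered $A_\infty$ category. Adjoin strict units $e^+$, so that
\begin{equation}\label{eq:unit}
\mu^2(e^+,a)=a,\qquad \mu^2(a,e^+)=(-1)^{|a|}a,
\end{equation}
and all other structure maps vanish on $e^+$. The non-unital Hochschild complex is $C(\cC)=C^\vee\oplus C^\wedge$. The two summands are the completed spans of the cyclically composable chains
\[
a_0[a_1|\dots|a_s]\qquad\text{and}\qquad e^+[a_0|\dots|a_s],
\]
where $s\ge0$ and the $a_i$ are morphisms of $\cC$. For a Hochschild cochain $\varphi$, the operator $L_\varphi$ applies $\varphi$ to a cyclic interval of entries, possibly empty, in all ways. The Hochschild differential is $b=L_\mu$, and $C^\vee$ is the usual Hochschild complex. Put
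\begin{align*}
B(a_0[a_1|\dots|a_s])&=\sum e^+[a_{j+1}|\dots|a_s|a_0|\dots|a_j],\\
B^{1|1}_\varphi(a_0[a_1|\dots|a_s])&=\sum e^+[a_{j+1}|\dots|\varphi(\dots)|\dots|a_s|a_0|\dots|a_j],\\
b^{1|1}_\varphi(a_0[a_1|\dots|a_s])&=\sum \mu(a_{j+1},\dots,\varphi(\dots),\dots,a_s,a_0,\dots,a_k)[a_{k+1}|\dots|a_j].
\end{align*}
The first two operators vanish on $C^\wedge$; in the third, $a_0$ may be $e^+$. The negative cyclic complex is $C^-(\cC)=(C(\cC)[[u]],\,b+uB)$.

Write $\iota_\varphi=b^{1|1}_\varphi+uB^{1|1}_\varphi$. Getzler's Cartan homotopy formula \cite{Ge} reads
\begin{equation}\label{eq:cartan}
[b+uB,\iota_\varphi]=-uL_\varphi-\iota_{[\mu,\varphi]}.
\end{equation}
It is a formal consequence of the $A_\infty$ relations, with or without curvature (see also \cite{OS}). Our morphism spaces come with bases, and $D$ acts on them coefficientwise. The Getzler--Gauss--Manin connection is
\[
u\nabla^{GGM}=uD-\iota_{D\mu}.
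\]

When morphism spaces have finite rank, the Mukai pairing of $a_0[a_1|\dots|a_s]$ and $d_0[d_1|\dots|d_r]$ is the sum of the supertraces of the maps
\begin{multline}\label{eq:mukai}
c\mapsto\mu\bigl(a_{k+1},\dots,a_0,\dots,a_j,\\
\mu(a_{j+1},\dots,a_k,c,d_{m+1},\dots,d_0,\dots,d_l),d_{l+1},\dots,d_m\bigr).
\end{multline}
Here $a_0$ and $d_0$ may be $e^+$. The higher residue pairing is its sesquilinear extension, with $\langle u\alpha,\beta\rangle=u\langle\alpha,\beta\rangle=-\langle\alpha,u\beta\rangle$.

\subsection{Bounding cochains}\label{sec:bc}

Let $I:C^-(\F^\tw)\to C^-(\F)$ insert any number of copies of the appropriate $\fb$ after each entry.

\begin{lem}\label{lem:bc}
The map $I$ is a chain map. It preserves the pairing, and commutes with $u\nabla^{GGM}$ up to an $R[[u]]$-linear homotopy.
\end{lem}

\begin{proof}
For a cochain $\varphi$ of $\F$, let $\varphi_\fb$ be the result of inserting $\fb$'s in all ways. Then
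\[
bI=Ib,\qquad BI=IB,\qquad \iota_\varphi I=I\iota_{\varphi_\fb},\qquad \langle I\alpha,I\beta\rangle_{res}=\langle\alpha,\beta\rangle_{res},
\]
since in each case both sides sum over the same insertions. (In $bI$ the extra terms $\mu^2(e^+,\fb)$ and $\mu^2(\fb,e^+)$ cancel.) Regard $D\fb$ as a cochain of length zero. The Leibniz rule gives $DI-ID=IL_{D\fb}$ and $D(\mu_\fb)=(D\mu)_\fb+[\mu_\fb,D\fb]$. By \eqref{eq:cartan},
\[
u\nabla^{GGM}I-I\,u\nabla^{GGM}=I\bigl(uL_{D\fb}+\iota_{[\mu_\fb,D\fb]}\bigr)=-I\,[b+uB,\iota_{D\fb}].\qedhere
\]
\end{proof}

The complex $C^-(\F^\bg)$ is the completed free $\Lambda[[u]]$-module on the same basis as $C^-(\F^\tw)$, and its operators are given by the same formulae. So linear and sesquilinear maps defined on $C^-(\F^\tw)$ extend to $C^-(\F^\bg)$, as do the identities between them. We therefore work over $R$ from now on.

\subsection{Coloured chains}

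Let $M=\{\blank,1,2,3,\dots\}$. We call the positive integers \emph{colours} and $\blank$ the \emph{blank}. Make $M$ a monoid, in which the product of a sequence is its last colour, or $\blank$ if it has none. The blank is the identity.

\begin{defn}
A word $(x_0,\dots,x_s)\in M^{s+1}$ is \emph{admissible} if it contains at least one colour, and no colour occurs twice. Let $E_s$ be the set of admissible words.
\end{defn}

Rotation acts freely on $E_s$, because a rotation fixing a word fixes the position of each colour in it. Admissibility is also preserved by inserting a blank and by multiplying cyclically adjacent letters. Hence $E_\bullet$ is a simplicial set, with the Hochschild face and degeneracy maps.

\begin{lem}\label{lem:E}
$E_\bullet$ has the homology of a point.
\end{lem}

\begin{proof}
The complex of injective words on an alphabet is spanned by the words with no repeated letter, and its differential is the alternating sum of deletions. If the alphabet is infinite and the empty word is included, this complex is acyclic: prefixing an unused letter to a cycle gives a primitive.

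The normalized complex of $E_\bullet$ is spanned by the words in which $x_1,\dots,x_s$ are colours. Those in which $x_0$ is also a colour span a subcomplex, on which the $i$th face deletes $x_i$. This is the complex of non-empty injective words, so it has the homology of a point. The quotient is spanned by the words $(\blank,x_1,\dots,x_s)$ with $s\ge1$. There the first and last faces vanish, and the others delete one of $x_1,\dots,x_{s-1}$. So the quotient is a direct sum, over $x_s$, of acyclic complexes of injective words.
\end{proof}

Consider the $A_\infty$ category $\F\otimes\Z[M]$, with
\[
\mu^k(a_1\otimes x_1,\dots,a_k\otimes x_k)=\mu^k(a_1,\dots,a_k)\otimes x_1\cdots x_k .
\]
In particular its curvature is blank. Let
\[
\tC=\tC^\vee\oplus\tC^\wedge\subset C(\F\otimes\Z[M])
\]
be the completed span of the chains in which $a_0,\dots,a_s$ carry an admissible word. It is preserved by $b$, $B$ and $\iota_{D\mu}$, so $\tC^-=\tC[[u]]$ is a complex with a connection $u\nabla^{GGM}$. Forgetting colours gives a chain map $\pi:\tC^-\to C^-(\F)$, which commutes with the connections.

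Let $\sigma_0$ be the linear section of $\pi$ which gives $a_0$ the colour $1$ and leaves the other entries blank. On $C^\vee$ it commutes with $b$.

\begin{prop}\label{prop:section}
There is an $R[[u]]$-linear chain map $\sigma:C^-(\F)\to\tC^-$ such that $\pi\sigma=\id$, and $\sigma\equiv\sigma_0$ modulo $u$ on $C^\vee$. It commutes with $u\nabla^{GGM}$ up to an $R[[u]]$-linear homotopy.
\end{prop}

\begin{proof}
We show that $\ker\pi$ is contractible. Let $\pi_0$ be the analogous map for $\F_0$, with differential $b$ and no completion. Tensor it with a field $k$, and let $\mathcal{H}$ be the cohomology category of $\F_0\otimes k$, which is unital.

Filter by length. The first page for $\tC^\vee$ is the chain complex of the simplicial vector space $k[E_s]\otimes C^\vee_s(\mathcal{H})$. By the Eilenberg--Zilber theorem and Lemma \ref{lem:E}, it maps quasi-isomorphically to $C^\vee(\mathcal{H})$, which is the first page for $C^\vee$. The first pages for $\tC/\tC^\vee$ and $C/C^\vee$ are the same complexes with the last face omitted, and the last degeneracy contracts them. Thus $\pi_0\otimes k$ is a quasi-isomorphism for every $k$. So $\ker\pi_0$ is an acyclic complex of free abelian groups, and has a contraction $h_0$.

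Extend $h_0$ linearly to $\ker\pi$, and write $d=b+uB$. Then $dh_0+h_0d$ is a chain map congruent to the identity modulo $(\fm,u)$, hence invertible. So $h=h_0(dh_0+h_0d)^{-1}$ contracts $\ker\pi$. Now set
\[
\sigma=\sigma_0-h(d\sigma_0-\sigma_0d).
\]
This is a chain map with the first two properties. Its commutator with $u\nabla^{GGM}$ is a linear chain map into $\Omega\otimes\ker\pi$, so it is null-homotopic.
\end{proof}

\section{Recollections on Floer-theoretic operations}\label{sec:found}

\subsection{Families of domains}

We use the formalism of \cite[Sections 3 and 4]{Sh3}, in the form summarized in \cite[Section 3]{GS}. A domain is a nodal bordered Riemann surface with marked points. Its interior marked points are either \emph{bulk} points, where Morse flowlines are attached, or \emph{stabilizing} points, which map to $V$. Two bulk points may be joined by an interval of length in $[0,\infty]$. Perturbation data are invariant under permutations of the \emph{symmetric} stabilizing points. One stabilizing point may be non-symmetric, and it is then constrained to a specified $V_q$. It may still be declared symmetric along a closed union of strata.

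A \emph{family of domains} is a stratified semianalytic parameter space with a stratified map to a Deligne--Mumford space. The map need not be injective. A \emph{system} is a collection of families closed under gluing, adding marked points, and passing to boundary strata; the identifications of boundary strata with members of the collection are part of the data. We call codimension-one boundary strata \emph{faces}. We need the following facts.

\begin{itemize}
\item[(F1)] Every system admits regular perturbation data compatible with its identifications. They are chosen by induction over the strata, extending the choices already made. Regularity means that the moduli spaces over all strata, including the auxiliary ones used to exclude sphere bubbling, are cut out transversely.
\item[(F2)] An oriented family with regular data defines an operation, by the weighted count of rigid curves. Gluing at boundary points, or along intervals of infinite length, corresponds to contracting the operations \cite[Lemmas 4.16 and 4.17]{Sh3}.
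\item[(F3)] The differential of the operation of a family is the sum of the operations of its faces \cite[Lemma 4.18]{Sh3}.
\end{itemize}

In (F2) and (F3) the family and its faces must be `$f^{sym}$-stable': a sphere component of the generic domain must stay stable when the symmetric points are forgotten. This holds for all our families and their faces. Indeed, the only such sphere that occurs has an input, an output, and a third point $p_*$ which is not symmetric.

Perturbation data pull back along maps of families, and the moduli spaces then become fibre products. Statements (F2) and (F3) apply to pulled-back data whenever these are regular. The facts about orientations that we use are stated in Appendix \ref{sec:signs}.

Let $(QC,\partial)$ be the Morse cochain complex of $X$ over $R$. For a map $\Phi$ from $\tC$ to $QC$ or $\Omega\otimes QC$, we write
\[
\delta\Phi=\Phi\circ b-(-1)^{|\Phi|}\partial\circ\Phi.
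\]
For a bilinear form on $\tC$ we write $\delta\Phi=\Phi\circ(b\otimes1+1\otimes b)$.

\subsection{A distinguished interior point}\label{sec:pstar}

The symbol $p_*$ will denote an interior marked point of one of two kinds:
\begin{itemize}
\item any one of the $\ell$ bulk insertions, with $\sum dt_i\otimes\gamma^i$ in place of $\sum t_i\gamma^i$;
\item a non-symmetric stabilizing point on some $V_q$, with weight $\kappa_q\,d\log T$.
\end{itemize}
We always sum over all these possibilities.

Suppose that we single out a point $p_*$ in a family without changing the perturbation data. A stabilizing $p_*$ is then declared symmetric wherever it lies on a sphere bubble. The operation $\Phi$ of the family is replaced by $D\Phi$. This follows from the Leibniz rule, because a rigid curve of class $A$ has $A\cdot V_q$ stabilizing points on $V_q$, and $\kappa(A)=\sum\kappa_q\,A\cdot V_q$. In particular we obtain families defining $D\mu$. We call a disc \emph{plain} if it carries the data defining $\mu$ or $D\mu$.

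Spheres with one input, one output and a point $p_*$ define a chain map
\[
S:QC\to\Omega\otimes QC.
\]
This is a Morse model for the Gromov--Witten invariants with one constraint on $\gamma^i$ or on the cycle $V_q$. These invariants depend only on the classes of the constraints (\cite[Chapter 7]{MS}, \cite[Lemma 5.4]{Sh3}), and $\sum\kappa_qPD(V_q)$ restricts to $[\omega]$. So $S$ induces $\varpi\,\star$ on cohomology.

\section{Coloured families of domains}\label{sec:col}

In this section we choose rotation-invariant perturbation data, and compute how the resulting operations interact with $b$ and $B$.

\subsection{Invariant perturbation data}

We use the following types of domain. All their boundary marked points are inputs, and each boundary circle has at least one.
\begin{itemize}
\item[$\tO$:] Discs with an outgoing bulk point.
\item[$\tA'$:] Ordered pairs of discs of type $\tO$, whose outputs are joined by an interval of length in $[0,\infty]$.
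\item[$\tA$:] Annuli with ordered boundary circles. The stratum where the middle circle is pinched is identified with the length-zero face of $\tA'$.
\item[$\tP'$:] Discs of type $\tO$, joined by an interval of length in $[0,\infty]$ to the input of a sphere defining $S$.
\item[$\tP$:] Discs with an outgoing bulk point and a point $p_*$. Define $\tau\in[0,1]$ by placing these two points at $-\tau$ and $\tau$ in the unit disc. The stratum $\tau=0$ is identified with the length-zero face of $\tP'$. At $\tau=1$ the point $p_*$ has left on a plain disc.
\item[$\tG$:] Domains of type $\tP$ with an extra parameter $0\le\rho\le1-\tau$. The face $\rho=1-\tau$ is identified with $\tP$. The face $\rho=0$ is identified with $\tO$, with a point singled out as in Section \ref{sec:pstar}.
\end{itemize}
The last type interpolates between two sets of data on the same moduli space, which agree over $\tau=1$.

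For each type $\tY$, let $\tY_0$ be the compactified moduli space with one input on each circle and no further marked points. We call these inputs the \emph{base points}. Let $\tY_{s,\ell}$ be obtained by adding $s$ inputs and $\ell$ bulk and symmetric stabilizing points, where $s$ and $\ell$ are multi-indices as needed. A \emph{colouring} of $\tY_{s,\ell}$ assigns an admissible word to the inputs on each circle.

A boundary stratum of $\tY_{s,\ell}$ consists either of plain discs alone (when an annulus degenerates to a ring of discs), or of trees of plain discs attached to a \emph{core} of one of the above types. A colouring induces a colouring of the core: each node receives the ordered product of the letters on the tree attached there. This is again admissible.

\begin{lem}\label{lem:data}
Regular perturbation data can be chosen for every coloured $\tY_{s,\ell}$ so that:
\begin{itemize}
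\item[(a)] they are invariant under rotating the labels of the inputs on a circle, together with their colours and Lagrangian labels;
\item[(b)] they respect the above identifications, and on each boundary stratum they are given by the data of the plain discs and of the coloured core;
\item[(c)] for type $\tO$ and colouring $(1,\blank,\dots,\blank)$, they are the data defining $\OC$.
\end{itemize}
\end{lem}

\begin{proof}
Take one copy of $\tY_{s,\ell}$ for each rotation orbit of colourings. Since rotation acts freely on colourings, every coloured $\tY_{s,\ell}$ is identified with one of these copies by a \emph{unique} colour-preserving rotation. Use this to identify the core of each boundary stratum with a copy. The identifications agree on corners, because $M$ is associative. They commute with permutations of the stabilizing points, which do not affect the colours. Adding an input means adding a blank one.

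The copies, the plain discs and the spheres thus generate a system, in which no core is identified with itself by a non-trivial rotation. The copies in (c) form a subsystem isomorphic to the one defining $\OC$, and we give them its data. Now apply (F1) to the types in the order listed.
\end{proof}

\subsection{Operations}\label{sec:ops}

The spaces $\tA_0$ and $\tP_0$ are closed discs, whose centres are the domains with an interior node. Each contains a standard arc from the centre to a corner of the boundary.
\begin{itemize}
\item $Z_\tA\subset\tA_0$ is the closure of the set of annuli $\{r\le|z|\le1\}$ with base points $-r$ and $1$. It ends at a ring of two discs, with one base point on each.
\item $Z_\tP\subset\tP_0$ is the closure of the set of discs with interior points $-\tau,\tau$ and base point on the imaginary axis. It ends at a chain of three discs, which carry the output, the base point and $p_*$ in that order. Of the two such arcs, we take the one for which the third disc precedes the base point among the inputs of the middle disc.
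\end{itemize}

Let $Z\subset\tY_0$ be one of these arcs, or the whole of $\tY_0$ for any type $\tY$. Let $Z_{s,\ell}\subset\tY_{s,\ell}$ be its preimage under the forgetful map. We define an operation $\Phi_Z$, with one argument in $\tC$ for each boundary circle, by counting curves over the following families and summing over $\ell$.
\begin{itemize}
\item For $a_0[a_1|\dots|a_s]$ we use $Z_{s,\ell}\subset\tY_{s,\ell}$, with $a_0$ at the base point.
\item For $e^+[a_0|\dots|a_s]$ we use $Z_{s+1,\ell}$, mapped to $\tY_{s,\ell}$ by forgetting the base point. We call the forgotten point a \emph{ghost}.
\end{itemize}
When there are two circles, this rule is applied to each. In all cases the data are pulled back from $\tY_{s,\ell}$, with the colouring given by the arguments. Thus a ghost enters into the condition defining $Z$, but not into the Cauchy--Riemann equation.

We must check regularity. Forgetting a boundary point maps each stratum submersively onto a stratum, so it preserves regularity. This settles the case $Z=\tY_0$.

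For the arcs we keep the data and move $Z$. Fix a countable set of branes. Include $Z$ in a one-parameter family of semianalytic arcs with the same ends, whose interiors are the fibres of a smooth function $c$ with no critical points on an open subset of the smooth locus of $\tY_0$. Over the two ends, $Z_{s,\ell}$ is a union of whole strata, and there is nothing to check. Over the interior, our moduli spaces are level sets of $c$ in countably many regular moduli spaces. By Sard's theorem almost every level is regular in all of them. We replace $Z$ by such a level.

The restriction to countably many branes is harmless. It affects only the arcs, which are used only for homotopies. Any two cycles in $C^-(\F^\bg)$ involve countably many objects, and $\sigma I$ takes the chains on those objects to chains on countably many branes. We leave the restriction implicit.

\begin{lem}\label{lem:ghost}
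\begin{itemize}
\item[(a)] $\Phi_{\tY_0}$ vanishes if an argument lies in $\tC^\wedge$, and $\Phi_{Z_\tA}$ vanishes if both do.
\item[(b)] $\delta\Phi_Z$ is the sum of the operations defined by the faces of $Z$. In evaluating them, a ghost on a plain disc is to be read as the strict unit $e^+$.
\end{itemize}
\end{lem}

\begin{proof}
Moving a ghost does not change the curve. In (a) there are more ghosts than conditions imposed by $Z$, so no solution is isolated.

Next consider a face on which a ghost lies on a plain disc. If that disc stays stable without the ghost, then the ghost can move along it within the face, and the face contributes zero. Otherwise the disc has exactly three special points, all on the boundary. Forgetting the ghost contracts it and identifies the other two points, so it acts as the identity, up to sign. The signs are those of \eqref{eq:unit} by Appendix \ref{sec:signs}. This is exactly how $\mu$ acts on $e^+$.

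Now apply (F3). A face of $Z_{s,\ell}$ either lies over a face of $Z$, or lies over the interior of $Z$ and has one disc bubble. The bubble carries a cyclic interval of inputs, possibly empty, and some of the added interior points. By Lemma \ref{lem:data}(b), these faces and the breaking of strips give the terms of $\Phi_Z\circ b$. The breaking of the outgoing flowline gives $\partial\circ\Phi_Z$.

This also covers bubbles containing a ghost. By the previous paragraph only two such faces survive, namely those where the ghost meets $a_0$ or $a_s$. They are the families with base point $a_0$ or $a_s$ respectively, and they carry the correct data by Lemma \ref{lem:data}(a). They give the terms $\mu^2(e^+,a_0)[\dots]$ and $\mu^2(a_s,e^+)[\dots]$ of $b$.
\end{proof}

\begin{lem}\label{lem:sweep}
There are universal signs $\epsilon_\tP$ and $\epsilon_\tA$ such that
\[
\Phi_{Z_\tP}\circ B=\epsilon_\tP\,\Phi_{\tP_0},\qquad
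\Phi_{Z_\tA}\circ(B\otimes1)=\epsilon_\tA\,\Phi_{\tA_0}=\Phi_{Z_\tA}\circ(1\otimes B).
\]
\end{lem}

\begin{proof}
If an argument lies in $\tC^\wedge$, all terms vanish by Lemma \ref{lem:ghost}(a). So let $\alpha=a_0[a_1|\dots|a_s]$ be the argument to which $B$ is applied. The terms of $B\alpha$ place a ghost in each of the $s+1$ gaps between the inputs. By Lemma \ref{lem:data}(a), they all use the same perturbation data.

Together they therefore count pairs consisting of a rigid curve $v$ contributing to $\Phi_{\tY_0}$, and a point on its boundary circle which, taken as base point, puts the domain on $Z_\tY$. By regularity this point is never an input. Hence $v$ is counted with the intersection number of $Z_\tY$ and the loop in $\tY_0$ obtained by moving the base point once around the circle (see Appendix \ref{sec:signs} for the orientations). This loop is a level set of $\tau$ or $r$, and it encircles the centre once. So the intersection number is $\pm1$, independently of $v$.

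A rotation of the annulus moves one base point along the boundary orientation and the other against it. So advancing either base point has the same effect in $\tA_0$. The two loops therefore agree as oriented loops, and give the same sign.
\end{proof}

\section{Cyclic open--closed map}\label{sec:oc}

Put $O=\Phi_{\tO_0}:\tC\to QC$, and extend it $u$-linearly.

\begin{lem}\label{lem:O}
The map $O:\tC^-\to QC[[u]]$ is a chain map of degree $n$. It vanishes on $\tC^\wedge$, and $O\sigma_0=\OC$ on $C^\vee$.
\end{lem}

\begin{proof}
The space $\tO_0$ is a point, so $\delta O=0$ by Lemma \ref{lem:ghost}(b). By part (a), $O$ vanishes on $\tC^\wedge$, so $O\circ B=0$. The last claim is Lemma \ref{lem:data}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Define
\[
\OC^-=O\circ\sigma\circ I,
\]
and extend scalars as in Section \ref{sec:bc}. This is a chain map. By Proposition \ref{prop:section} and Lemma \ref{lem:O}, its restriction to $C^\vee$ is $\OC\circ I$ modulo $u$. That is the open--closed map of $\F^\bg$.
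\end{proof}

\section{Compatibility with pairings}\label{sec:pair}

The arc $Z_\tA$ and the interval $\tA'_0=[0,\infty]$ join to form a path. Orient them accordingly, and put $K=\Phi_{Z_\tA}+\Phi_{\tA'_0}$.

\begin{lem}\label{lem:K}
We have $K\circ(B\otimes1)=K\circ(1\otimes B)$, and
\[
\delta K(\alpha,\beta)=\langle O\alpha,O\beta\rangle-(-1)^{n(n+1)/2}\langle\pi\alpha,\pi\beta\rangle_{Muk}.
\]
\end{lem}

\begin{proof}
The first claim follows from Lemmas \ref{lem:ghost}(a) and \ref{lem:sweep}. For the second, apply Lemma \ref{lem:ghost}(b). The two faces at the junction of the path cancel. The face of infinite length gives $\langle O\alpha,O\beta\rangle$.

The faces over the other end are rings of two plain discs. Each disc carries one base point, and the remaining inputs are distributed between them in all ways. Plain discs do not see the colours, so by (F2) these faces give the supertraces \eqref{eq:mukai} for $\pi\alpha$ and $\pi\beta$. The relative sign of the two ends is (O2) of Appendix \ref{sec:signs}.
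\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Extend $K$ sesquilinearly. Its differential with respect to $b+uB$ is
\[
\delta K+u\,K\circ(B\otimes1-1\otimes B)=\delta K .
\]
So $\langle O\alpha,O\beta\rangle$ is homotopic to $(-1)^{n(n+1)/2}\langle\pi\alpha,\pi\beta\rangle_{res}$. Precompose with $\sigma I$ in both arguments, and use $\pi\sigma=\id$ and Lemma \ref{lem:bc}. This gives the result for $\F^\bg$. The other statements follow by setting $t=0$, $u=0$, or both, before taking cohomology.
\end{proof}

\section{Compatibility with connections}\label{sec:conn}

The arc $Z_\tP$ and the interval $\tP'_0=[0,\infty]$ also join to form a path. Put
\[
H=\Phi_{Z_\tP}+\Phi_{\tP'_0},\qquad P=\Phi_{\tP_0},\qquad G=\Phi_{\tG_0}.
\]
The families defining $P$ and $DO$ have the same parameter spaces, and we orient them in the same way.

\begin{lem}\label{lem:H}
We have
\begin{align*}
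\delta H&=O\circ b^{1|1}_{D\mu}-S\circ O, & H\circ B&=P,\\
\delta G&=DO-P, & G\circ B&=0.
\end{align*}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:ghost}(b) to $H$. The faces at the junction cancel, and the face of infinite length gives $S\circ O$. A face over the other end has three discs. A plain disc containing $p_*$ feeds into a plain disc containing the base point, and this feeds into a core of type $\tO$. The node on the core carries the product of the letters on the two plain discs. These faces give the terms of $O\circ b^{1|1}_{D\mu}$. The relative sign of the two ends is (O3) of Appendix \ref{sec:signs}.

The faces of $\tG_0$ are $\rho=0$ and $\rho=1-\tau$, since the loci $\tau=0$ and $\tau=1$ have codimension two. They give $DO$ and $P$.

The formulae involving $B$ follow from Lemmas \ref{lem:ghost}(a) and \ref{lem:sweep}, because $\epsilon_\tP=1$ by Lemma \ref{lem:sign}.
\end{proof}

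\begin{proof}[Proof of Theorem \ref{thm:conn}]
The operator $uD-S$ on $QC[[u]]$ induces $u\nabla^{DG}$. We have $O\circ B^{1|1}_{D\mu}=0$, since $B^{1|1}_{D\mu}$ takes values in $\tC^\wedge$. Hence, by Lemma \ref{lem:H},
\begin{align*}
(uD-S)\circ O-O\circ u\nabla^{GGM}&=O\circ b^{1|1}_{D\mu}-S\circ O+u\,DO\\
&=\delta(H+uG)+(H+uG)\circ uB .
\end{align*}
The last line is the differential of $H+uG$ with respect to $b+uB$ and $\partial$. So $O$ commutes with the connections up to a linear homotopy. The same holds for $\sigma$ and $I$, by Proposition \ref{prop:section} and Lemma \ref{lem:bc}, and therefore for $\OC^-=O\sigma I$.
\end{proof}

\begin{rem}
We have not averaged over any group, and the only denominators are the weights $1/\ell!$ of the bulk points. In particular, the same argument applies to the small relative Fukaya category over its integral coefficient ring, with one logarithmic derivation for each $V_q$.
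\end{rem}

\section{Isomorphism criterion}\label{sec:iso}

In this section $\OC$ is the open--closed map of $\F^\sm$, and $e$ is the unit of $QH=QH^*(X;\Lambda^\sm)$. The next lemma takes the place of a Calabi--Yau structure.

\begin{lem}\label{lem:nonzero}
If $(L,\fb)$ is a non-zero object of $\F^\sm$, then $\OC$ does not vanish on its endomorphism cohomology.
\end{lem}

\begin{proof}
Let $N$ be its endomorphism complex over the local ring $\Lambda^\sm_{\ge0}$. The pairing $\langle\OC(\mu^2_\fb(a,a')),e\rangle$ defines a chain map $N\to N^\vee[-n]$. Modulo the maximal ideal, it is the Poincar\'e duality pairing on the exact Floer complex of $L$, which is perfect on cohomology (\cite[Section 12e]{Se}; compare \cite[Lemma 2.4]{Sh1}).

The cone of this map is thus a finite free complex over a local ring, with acyclic reduction. Lifting a contraction, as in Proposition \ref{prop:section}, shows that it is contractible. So the pairing is perfect on the non-zero space $H^*(N\otimes\Lambda^\sm)$.
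\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The category $\cA$ is smooth and proper, so its Mukai pairing is non-degenerate \cite{Shk}. By Theorem \ref{thm:pair}, $\OC$ is injective on $HH_*(\cA)$, and its image $J$ satisfies $QH=J\oplus J^\perp$.

The map $\OC$ is $QH$-linear \cite[Section 1]{Sh3}, so $J$ is a graded ideal. So is $J^\perp$, as $QH$ is a Frobenius algebra. Since $QH^0$ is spanned by $e$, one of the two ideals contains $e$. Lemma \ref{lem:nonzero} gives $J\ne0$, so $J=QH$.

Abouzaid's criterion (\cite{Ab}, \cite[Section 1]{Sh3}) says that a subcategory whose open--closed image contains $e$ split-generates. Thus $HH_*(\cA)\cong HH_*(\F^\sm)$ by Morita invariance, and $\OC$ is an isomorphism.

Finally, $C^\vee(\F^\sm)\to C(\F^\sm)$ is a quasi-isomorphism, because $\F^\sm$ is cohomologically unital. So the cone of $\OC^-$ is acyclic modulo $(t_i,u)$. Its associated graded for the $(t_i,u)$-adic filtration is then acyclic, and the filtration is complete, so the cone is acyclic. Theorems \ref{thm:pair} and \ref{thm:conn} finish the proof.
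\end{proof}

\appendix

\section{Signs}\label{sec:signs}

We use three orientation rules from the non-equivariant theory \cite[Appendix C]{Sh3}. They concern determinant lines and do not depend on perturbation data, so colours do not affect them.

\begin{itemize}
\item[(O1)] Each input contributes its Floer orientation line, and the tangent line to the boundary at its position. The latter accounts for the shift in degree. Cyclic relabellings and disc bubbles then occur with the Koszul signs for the shifted degrees.
\item[(O2)] The Cardy path can be oriented so that its two ends contribute $\langle\OC(-),\OC(-)\rangle$ and $-(-1)^{n(n+1)/2}\langle-,-\rangle_{Muk}$. This is the usual Cardy sign; see also \cite{Ab}, and \cite[Appendix B]{Ga1} for the version with two inputs.
\item[(O3)] The path which proves the module property can be oriented so that its two ends contribute $\OC\circ b^{1|1}_\varphi$ and $-\gamma\star\OC$. Here $\gamma$ is the constraint at $p_*$, and $\varphi$ is the cochain counting discs with that constraint.
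\end{itemize}

\subsection{Ghosts}

A ghost contributes only its tangent line. It is therefore odd, like $e^+$, and (O1)--(O3) apply to it as to an input of degree zero. It can meet a given special point from two sides, and the two collisions have opposite boundary orientations. We orient its tangent line so that one collision reads $\mu^2(e^+,a)=a$. In the other, $a$ and the ghost are also listed in the opposite order, so it reads $\mu^2(a,e^+)=-(-1)^{|a|-1}a$. This is \eqref{eq:unit}.

In Lemma \ref{lem:sweep}, consider the term $e^+[a_{j+1}|\dots|a_j]$ of $B\alpha$. Before it is cut down by the arc, its moduli space is oriented by the tangent line of the ghost, followed by the orientation for the inputs in the order $a_{j+1},\dots,a_j$. By (O1), restoring the order $a_0,\dots,a_s$ costs exactly the Koszul sign of this term in $B$. So for each curve $v$, all the gaps are oriented coherently along the circle, and the signed count is an intersection number. In the case of $1\otimes B$, moving the ghost past the first argument costs the Koszul sign in the definition of $1\otimes B$.

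\subsection{The sign in the connection formula}

\begin{lem}\label{lem:sign}
If $Z_\tP$ is oriented as in \textup{(O3)}, then $\epsilon_\tP=1$.
\end{lem}

\begin{proof}
By the proof of Lemma \ref{lem:sweep}, the parameter spaces for $H\circ B$ cover $\tP_{s,\ell}$ with total degree $\epsilon_\tP$. We can compute this degree on the faces $\tau=1$. These are indexed by the terms of $O\circ L_{D\mu}$.

Differentiating $\delta O=0$ gives $\delta(DO)=-O\circ L_{D\mu}$. So each of these faces occurs in the boundary of $\tP_{s,\ell}$ with coefficient $-1$.

On the other hand, $\delta(H\circ B)=-(\delta H)\circ B$, in which they occur as the terms of $-O\circ b^{1|1}_{D\mu}\circ B$. We have
\[
b^{1|1}_{D\mu}(e^+[a_0|\dots|a_s])=\sum_k D\mu(a_{k+1},\dots,a_s)[a_0|\dots|a_k],
\]
with only the Koszul sign of the rotation. Indeed, if $a_{k+1},\dots,a_s$ have total shifted degree $w$, then moving them past $e^+$ costs $(-1)^w$. Since $D\mu$ is odd, \eqref{eq:unit} gives another $(-1)^w$. As the gap chosen by $B$ varies, each cyclic interval occurs exactly once. So each face again has coefficient $-1$.
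\end{proof}

\end{document}
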